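\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{main}{Theorem}
\newtheorem*{maincor}{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}
\newcommand{\no}[1]{\par\medskip\noindent\refstepcounter{prop}\textbf{\theprop. #1}\ }

\newcommand{\Of}{\mathcal{O}}
\newcommand{\Oh}{\widehat{\mathcal{O}}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Zp}{\mathbb{Z}_{(p)}}
\newcommand{\Zh}{\widehat{\mathbb{Z}}^{p}}
\newcommand{\Ap}{\mathbb{A}^{p}_{f}}
\newcommand{\Gn}{\widehat{\Gamma}(n)}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\tr}{tr}
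\DeclareMathOperator{\charpol}{charpol}

\begin{document}

\begin{center}
{\LARGE On the determinant condition in the\\[0.2cm]
Hilbert-Blumenthal moduli problem}\\[0.8cm]
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent
\textbf{Abstract:}
We give a short proof of Vollaard's theorem that the Deligne-Pappas condition and the Kottwitz determinant condition agree for abelian schemes with real multiplication. Its main step is to compute one Fitting ideal from two presentations. No flatness theorem for local models is needed, and all primes are treated alike, including $2$ and the wildly ramified ones.

\medskip\noindent
\textbf{Keywords:} Hilbert-Blumenthal varieties, real multiplication, local models, Fitting ideals

\medskip\noindent
\textbf{Mathematics Subject Classification (2020):} 14G35, 11G18, 14K10

\section*{Introduction}

Let $F$ be a totally real field of degree $g$, with ring of integers $\Of$ and inverse different $D^{-1}$, and let $p$ be any prime. For a ring $R$ put $\Of_R=\Of\otimes_\Z R$. Our objects are abelian schemes $A$ of relative dimension $g$ over a locally noetherian $\Zp$-scheme $S$, together with a ring homomorphism $\Of\to\End(A)$. The symmetric $\Of$-linear homomorphisms $A\to A^\vee$ form a sheaf $\Pol(A)$ on the big \'etale site of $S$. The condition of Deligne and Pappas \cite{DP} has three forms.
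\begin{enumerate}
\item[(DP1)] The evaluation map $\tau:A\otimes_\Of\Pol(A)\to A^\vee$ is an isomorphism of sheaves.
\item[(DP2)] \'Etale locally on $S$, some section of $\Pol(A)$ is an isogeny of degree prime to $p$.
\item[(DP3)] \'Etale locally on $S$, some section of $\Pol(A)$ is a polarization of degree prime to $p$.
\end{enumerate}
The condition of Kottwitz \cite{Ko} involves only the Lie algebra.
\begin{enumerate}
\item[(K)] $\charpol(x;\Lie A)=\prod_{\varphi:F\to\overline{\Q}}(T-\varphi(x))$ for every $x\in\Of$.
\end{enumerate}
The right hand side is $\charpol(x;\Of)$. We use the name (K) for the same condition on any $\Of_R$-module which is finite locally free over $R$.

Yu compared these conditions over a field (\cite{Yu} Proposition 2.8) and raised the question for general $S$. It was settled by Vollaard \cite{Vo}. The three theorems and the corollary below are due to her, and our purpose is to prove them more simply.

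\begin{main}
The conditions \textup{(DP1)}, \textup{(DP2)}, \textup{(DP3)} and \textup{(K)} are equivalent.
\end{main}

The two kinds of condition lead to two integral models of the Hilbert-Blumenthal variety, $\M^{DP}$ and $\M^K$. Their definitions are recalled in Section 3.

\begin{main}
There is an isomorphism $\M^{DP}\cong\M^K$ over $\Zp$.
\end{main}

Behind both theorems is a statement of linear algebra. For a $\Zp$-algebra $R$, consider the $\Of_R$-submodules $\F\subset\Of_R^2$ which are locally direct summands over $R$. Let $\N^K(R)$ consist of those satisfying (K). Let $\N^{DP}(R)$ consist of those with $\F=\F^\perp$ for the alternating form $\det:\Of_R^2\times\Of_R^2\to\Of_R$.

\begin{main}
The closed subschemes $\N^{DP}$ and $\N^K$ of the Grassmannian coincide.
\end{main}

In \cite{Vo} both schemes are identified with the closure of their common generic fibre. This requires the flatness of $\N^K$, which Pappas and Rapoport \cite{PR} derive from the reducedness of the nilpotent cone. For $p=2$ it also requires the flatness of $\N^{DP}$, proved in \cite{DP}. A second proof in \cite{Vo}, by matrix calculations on affine charts, covers tame ramification. We know of no other proof in the literature.

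Our argument is as follows. After a faithfully flat base change, $\Of_R=R[\alpha]=R[X]/(f)$. Let $L=\Of_R^2/\F$ have rank $g$, and let $\chi$ be the characteristic polynomial of $\alpha$ on $L$. Then we have an equality of ideals
\begin{equation}\tag{$*$}
\bigl(\det(u,v)\mid u,v\in\F\bigr)=\bigl(\chi(\alpha)\bigr)\subset\Of_R,
\end{equation}
because each side is the zeroth Fitting ideal of $L$. So $\F$ is isotropic exactly when $\chi=f$. The closest precursor of $(*)$ is the chart calculation in \cite{Vo} Proposition 5.10, where a value of the alternating form is recognized as a characteristic polynomial on an auxiliary submodule. A first order comparison of the two conditions is in \cite{Yu} Proposition 2.17.

To pass to abelian schemes we keep the plan of \cite{Vo}: find a polarization on one fibre by Yu's rescaling argument, then deform it. Both steps are here applications of Theorem 3. We phrase the second as the assertion that (K) makes $\Pol(A)$ \'etale over $S$, so that algebraization and approximation enter only through the general representability of Hom functors. The complex analytic construction and the N\'eron desingularization used in \cite{Vo} for characteristic zero are not needed. Neither is the study of when $A\otimes_\Of\Pol(A)$ is representable, which we replace by evaluating $\tau$ on dual numbers. We also recover the following statement (see \ref{MDP} for the terminology).

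\begin{maincor}
Let $\tilde A$ be a deformation of $A$, with its $\Of$-operation, over a nilpotent thickening of $S$. A $D^{-1}$-polarization of $A$ extends to $\tilde A$ if and only if $\tilde A$ satisfies \textup{(K)}. The extension is unique.
\end{maincor}

Section 1 lists the general facts on abelian schemes that we use. None of them involves (K), and no result of \cite{Vo} or \cite{Yu} is assumed. Section 2 deduces Theorem 1 and the corollary from the linear algebra. Sections 3 and 4 treat the moduli problems by the usual dictionary between lattices and isogenies, as in \cite{Vo}. Section 5 proves Theorem 3 and can be read first.

\section{Notation and standard facts}

We write $\Pol=\Pol(A)$. We fix a totally positive $d\in D^{-1}$ which generates $D^{-1}\otimes\Zp$ over the principal ideal domain $\Of\otimes\Zp$.

\no{Homomorphisms.}\label{hom}
The functor of morphisms from a proper flat $S$-scheme to a separated $S$-scheme of finite type is an algebraic space locally of finite type over $S$ (\cite{Ar} Section 6; see also \cite{Ol}). By the rigidity lemma (\cite{GIT} Section 6.1), a homomorphism of abelian schemes which is zero on one geometric fibre is zero over a neighbourhood of that point. Hence $\Pol$ is an algebraic space, locally of finite type and unramified over $S$. The polarizations form an open subspace of $\Pol$, on which the degree is locally constant.

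\no{Homology.}\label{homology}
For $S=\Spec R$, the first de Rham homology $H=H(A)$ sits in the Hodge sequence
$$0\to\omega\to H\to\Lie A\to0,\qquad\omega=\omega(A)=(\Lie A^\vee)^\vee.$$
Now let $A$ be defined over an algebraically closed field $k$. For a prime $l\neq\operatorname{char}k$, let $M_l$ be the Tate module and $W_l=\Z_l$. For $l=p=\operatorname{char}k$, let $M_p$ be the covariant Dieudonn\'e module and $W_p=W(k)$, with Frobenius $\sigma$. In this case $pM_p\subset VM_p$ and $M_p/VM_p=\Lie A$. If a quasi-isogeny induces an isomorphism on $M_l$, then its product with some integer prime to $l$ is an isogeny of degree prime to $l$.

The module $H$ is, locally on $S$, free of rank $2$ over $\Of_R$, and $M_l$ is free of rank $2$ over $\Of_{W_l}$ (\cite{Ra} Lemma 1.3 and its proof).

\no{Deformations.}\label{GM}
Let $R$ be a local Artin ring and $R_0=R/I$ with $I^2=0$. Let $A,A'$ be abelian schemes over $R$. Giving $I$ the trivial divided powers, one attaches to each homomorphism $u:A_{R_0}\to A'_{R_0}$ an $R$-linear map $u:H(A)\to H(A')$. This is functorial, and gives the usual map if $u$ comes from $R$. The theorem of Grothendieck and Messing says that $u$ lifts to $R$ if and only if $u(\omega(A))\subset\omega(A')$. See \cite{Me} Chapter V, and \cite{La} Section 2.1.6 for a treatment in arbitrary residue characteristic.

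\no{Alternating forms.}\label{forms}
The Poincar\'e bundle gives a perfect pairing $\langle\ ,\ \rangle$ between $H(A)$ and $H(A^\vee)$. Dual homomorphisms are adjoint for it, and $\omega(A)$ and $\omega(A^\vee)$ are each other's annihilators (\cite{BBM} 5.1). There are analogous perfect pairings on the $M_l$, where we trivialize $\Z_l(1)$. For a section $\lambda$ of $\Pol$ put
$$e_\lambda(x,y)=\langle x,\lambda y\rangle.$$
In the situation of \ref{GM}, this defines a form on $H(A)$ already for $\lambda\in\Pol(R_0)$, and $\lambda$ lifts to $R$ if and only if $e_\lambda(\omega,\omega)=0$. On the Dieudonn\'e module, $e_\lambda(Vx,Vy)=p\,\sigma^{-1}e_\lambda(x,y)$.

All these forms are alternating. We recall why this holds on $H$ even if $2$ is not invertible. \'Etale locally, a symmetric $\lambda$ is the homomorphism attached to a line bundle $\mathcal L$ (\cite{DP} 1.2). Up to sign, $e_\lambda$ is then the class $(m^*-p_1^*-p_2^*)c_1(\mathcal L)$ on $A\times A$. Here $c_1(\mathcal L)$ lies in $H^2_{dR}(A/R)=\bigwedge^2H^1_{dR}(A/R)$, and is the crystalline Chern class if $\mathcal L$ is given only over $R_0$. The operator $m^*-p_1^*-p_2^*$ takes $\xi\wedge\xi'$ to the alternating form $\xi\otimes\xi'-\xi'\otimes\xi$.

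For $a\in\Of$ we have $e_\lambda(ax,y)=e_\lambda(x,ay)=e_{\lambda a}(x,y)$, and $\lambda a$ is again symmetric. Since $D^{-1}$ is the trace dual of $\Of$, it follows that $e_\lambda=\tr\circ\,\psi_\lambda$ for a unique alternating $\Of_R$-bilinear form $\psi_\lambda$ with values in $D^{-1}\otimes R$. The forms $e_\lambda$ and $\psi_\lambda$ have the same isotropic $\Of_R$-submodules. In an $\Of_R$-basis of $H$,
\begin{equation}\tag{1.4.1}
\psi_\lambda=c\cdot\det\qquad\text{with }c\in D^{-1}\otimes R,
\end{equation}
and $\lambda$ is bijective on $H$ if and only if $c$ generates $D^{-1}\otimes R$. The same holds for $M_l$, with $W_l$ in place of $R$.

\begin{lem}\label{field}
Let $A$ be defined over an algebraically closed field $k$.
\begin{enumerate}
\item[a)] The module $\Pol(k)$ contains a polarization.
\item[b)] It is finitely generated and torsion free of rank one over $\Of$.
\item[c)] If $\lambda\in\Pol(k)$ is a polarization, $x\in F$ is totally positive and $x\lambda\in\Pol(k)$, then $x\lambda$ is a polarization.
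\end{enumerate}
\end{lem}

\begin{proof}
This is well known (see \cite{Ra} Section 1).

a) Take any polarization $\mu$, and a $\Q$-basis $a_1,\dots,a_g\in\Of$ of $F$ which is orthogonal for the trace form. The numbers $q_i=\tr(a_i^2)$ are positive. The tensor $\sum q_i^{-1}a_i\otimes a_i$ is killed by $a\otimes1-1\otimes a$ for all $a\in F$, as $a$ is self-adjoint for the trace form. So a positive multiple of $\sum q_i^{-1}a_i^\vee\mu a_i$ is an $\Of$-linear polarization.

b) Let $l\neq\operatorname{char}k$. By \cite{Mu} Section 19, Theorem 3, the group $\Pol(k)$ is free of finite rank and $\lambda\mapsto\psi_\lambda$ is injective on $\Pol(k)\otimes\Z_l$. By (1.4.1) the $\Z$-rank is at most $g$, and by a) it is not zero.

c) A totally positive element of $F$ is a sum of squares, and $y^2\lambda=y^\vee\lambda y$. Thus a positive multiple of $x\lambda$ is a sum of polarizations.
\end{proof}

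\section{The conditions on abelian schemes with real multiplication}

We use Theorem 3 in the following form, which is proved in Section 5.

\begin{thm}\label{key}
Let $R$ be a $\Zp$-algebra and $\F\subset\Of_R^2$ an $\Of_R$-submodule such that $L=\Of_R^2/\F$ is locally free of rank $g$ over $R$. Then $L$ satisfies \textup{(K)} if and only if $\det(\F,\F)=0$.
\end{thm}

The next proof is a coordinate-free version of \cite{Yu} 2.5--2.7.

\begin{prop}\label{fibre}
Let $A$ satisfy \textup{(K)} over an algebraically closed field $k$. For each integer $N\geq1$, the module $\Pol(k)$ contains a polarization of degree prime to $N$.
\end{prop}

\begin{proof}
Take a polarization $\lambda\in\Pol(k)$. For each prime $l$ write $\psi_\lambda(M_l,M_l)=\mathfrak c_lD^{-1}$, where $\mathfrak c_l$ is an ideal of finite colength in $\Of_{W_l}$. We claim that $\mathfrak c_l$ is generated by an ideal of $\Of$.

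Only the case $l=p=\operatorname{char}k$ needs proof. Put $M=M_p$. Theorem \ref{key}, applied to $VM/pM\subset M/pM$, gives $\det(VM,VM)\subset p\,\Of_{W_p}$. By (1.4.1),
$$p\,\sigma^{-1}(\mathfrak c_p)D^{-1}=\psi_\lambda(VM,VM)\subset p\,\mathfrak c_pD^{-1}.$$
The ideals $\sigma^{-1}(\mathfrak c_p)$ and $\mathfrak c_p$ have the same colength, so they are equal. Now $\Of_{W_p}$ is a product of discrete valuation rings. The factors over a given prime $\mathfrak p$ of $\Of$ are permuted transitively by $\sigma$, and their maximal ideals are generated by $\mathfrak p$. The claim follows.

By weak approximation there is thus a totally positive $x\in F$ with $x\mathfrak c_l=\Of_{W_l}$ for all $l\mid N$. The quasi-isogeny $x\lambda$ is an isomorphism on $M_l$ for these $l$. Hence its least positive integral multiple lying in $\Pol(k)$ has degree prime to $N$. This multiple is a polarization by Lemma \ref{field} c).
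\end{proof}

\begin{prop}\label{etale}
If $A$ satisfies \textup{(K)}, then $\Pol$ is \'etale over $S$.
\end{prop}

\begin{proof}
By \ref{hom} and the infinitesimal criterion, we must lift a given $\lambda\in\Pol(R/I)$ to $R$, where $R$ is a local Artin ring over $S$ and $I^2=0$. Choose a basis of $H(A_R)$. By Theorem \ref{key} the form $\det$ vanishes on $\omega$. By (1.4.1) so does $e_\lambda$, and therefore $\lambda$ lifts. The lift is symmetric and $\Of$-linear by rigidity.
\end{proof}

\no{Proof of Theorem 1.}
Clearly (DP3) implies (DP2).

\smallskip
\emph{\textup{(K)} implies \textup{(DP3)}.} Let $s$ be a geometric point of $S$ and $N\geq1$. Proposition \ref{fibre} gives an $\Of$-linear polarization of $A_s$ of degree prime to $N$. By Proposition \ref{etale} it extends to a polarization of the same degree over an \'etale neighbourhood of $s$. Take $N=p$.

\smallskip
\emph{\textup{(K)} implies \textup{(DP1)}.} The assertion is \'etale local. Applying the previous step twice, we may assume that $\Pol(S)$ contains two polarizations of constant, coprime degrees. Let $\lambda$ be either of them and $N$ its degree, so that $N\lambda^{-1}$ is a homomorphism.

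Let $\mu$ be a section of $\Pol$ over an $S$-scheme $T$, and $t$ a geometric point of $T$. By Lemma \ref{field} b), the endomorphism $N\lambda^{-1}\mu$ of $A_t$ is an element $a\in F$. Being an endomorphism, $a$ is integral over $\Z$, so $a\in\Of$. By rigidity $N\mu=a\lambda$ near $t$. Hence $\lambda$ is a basis of the sheaf $\Pol\otimes\Z[1/N]$ over $\Of[1/N]$. This identifies $\tau\otimes\Z[1/N]$ with $\lambda\otimes\Z[1/N]$, which is an isomorphism. So the kernel and cokernel of $\tau$ vanish after inverting either of two coprime integers, and they are zero.

\smallskip
\emph{\textup{(DP1)} and \textup{(DP2)} each imply \textup{(K)}.} Since (K) can be checked on the strict henselizations of $S$, we may take $S=\Spec R$ with $R$ strictly henselian. We first find $\lambda\in\Pol(R)$ such that $\Lie\lambda$ is bijective. Under (DP2) this is immediate.

Assume (DP1). Every \'etale covering of $\Spec R$ or of $\Spec R[\epsilon]$, where $\epsilon^2=0$, has a section. So sheafification does not change the sections over these two schemes, and
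$$A(R')\otimes_\Of\Pol(R')\xrightarrow{\ \sim\ }A^\vee(R')\qquad\text{for }R'=R,\ R[\epsilon].$$
By rigidity $\Pol(R[\epsilon])=\Pol(R)$. Taking the kernels of the split surjections given by $\epsilon\mapsto0$, we get
$$\Lie A\otimes_\Of\Pol(R)\xrightarrow{\ \sim\ }\Lie A^\vee.$$
In particular $\Pol(R)\neq0$. By rigidity and Lemma \ref{field} b), it is an invertible $\Of$-module. Any $\lambda\in\Pol(R)$ generating $\Pol(R)\otimes\Zp$ has the required property.

The map induced by $\lambda$ on $\omega$ is dual to $\Lie\lambda^\vee=\Lie\lambda$. Hence $\lambda$ is bijective on $H$, and the element $c$ of (1.4.1) is a generator. As $\lambda$ respects the Hodge sequences, $\omega$ is isotropic for $e_\lambda$, hence for $\psi_\lambda$, hence for $\det$. Theorem \ref{key} now gives (K).\qed

\no{Proof of the Corollary.}
Let $\varphi$ be the $D^{-1}$-polarization. If it extends to $\tilde\varphi$, then $\tilde\varphi(d)$ has degree prime to $p$, and Theorem 1 gives (K). Conversely, (K) makes $\Pol(\tilde A)$ \'etale, so $\varphi$ extends uniquely as an $\Of$-linear map. The remaining requirements on a $D^{-1}$-polarization can be checked on geometric fibres.\qed

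\begin{rem}
This remark is not used elsewhere. In \cite{Vo} the isogeny in (DP2) is not explicitly required to be symmetric, but it is taken from $\Pol$ in the proof (loc.\ cit.\ 2.7). For odd $p$ this makes no difference. Indeed, any $\Of$-linear isogeny $A\to A^\vee$ of degree prime to $p$ gives $\Lie A\cong\omega^\vee$. Then $\chi=\charpol(x;\Lie A)$ and $f=\charpol(x;\Of)$ satisfy $\chi^2=f^2$. As in \cite{Vo} 5.6, this forces $\chi=f$, since $\chi+f$ has leading coefficient $2$.

For $p=2$ symmetry cannot be dropped. Let $E$ be the curve $Y^2+Y=X^3$ over $k=\overline{\mathbb F}_2$, whose Frobenius $\phi$ satisfies $\phi^2=-2$. On $A=E^2$ put $j(P,Q)=(Q,-P)$, and let $\sqrt2\in\Of=\Z[\sqrt2]$ act by $\phi j$. The product polarization $\lambda$ is $\Of$-linear. Choose a basis $x,y$ of $H(E)$ such that $x=\phi y$ spans $\omega(E)$. The span $\F$ of $x_1+\epsilon y_2$ and $x_2$ in $H(A)\otimes k[\epsilon]$ is $\Of$-stable, so by \cite{Me} it defines a deformation $\tilde A$ with $\Of$-operation. The trace of $\sqrt2$ on $\F$ is $\epsilon$, so (K) fails. But $j\F$ is spanned by $x_2+\epsilon y_1$ and $x_1$, whence $e_\lambda(\F,j\F)=0$. Thus $\lambda j$ lifts to an $\Of$-linear isomorphism $\tilde A\to\tilde A^\vee$.
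\end{rem}

\section{The two moduli problems}

We follow the conventions of \cite{Vo}. Let $n\geq3$ be prime to $p$, and put $\Oh=\Of\otimes\Zh$. Let $\Gn$ be the group of matrices in $\mathrm{GL}_2(\Oh)$ which are congruent to $1$ modulo $n$ and have determinant in $(\Zh)^\times$.

It suffices to describe the functors on a connected scheme $S$ with a geometric point $s$. Put $T^p=\prod_{l\neq p}T_l(A_s)$. We call $\lambda\in\Pol(S)\otimes\Zp$ a \emph{$p$-principal polarization} if its product with some positive integer prime to $p$ is a polarization of degree prime to $p$. For such a $\lambda$ and a linear isomorphism $\eta:T^p\otimes\Q\to(\Of\otimes\Ap)^2$, define $u(\lambda,\eta)\in(\Of\otimes\Ap)^\times$ by
$$\psi_\lambda(x,y)=u(\lambda,\eta)\,d\,\det(\eta x,\eta y).$$

\no{The problem of Deligne and Pappas.}\label{MDP}
A \emph{$D^{-1}$-polarization} is an $\Of$-linear map $\varphi:D^{-1}\to\Pol(S)$ which sends totally positive elements to polarizations and induces an isomorphism of abelian schemes $A\otimes_\Of D^{-1}\to A^\vee$. A \emph{level $n$ structure} is an $\Of$-linear isomorphism $\eta_n:A[n]\to(\Of/n\Of)^2$ such that, for some identification $\mu_n\cong\Z/n\Z$ over $S$, the Weil pairings on $A[n]$ satisfy
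$$\psi_{\varphi(\delta)}(x,y)=\delta\det(\eta_nx,\eta_ny)\qquad\text{for all }\delta\in D^{-1}.$$
The set $\M^{DP}(S)$ consists of the isomorphism classes of triples $(A,\varphi,\eta_n)$.

\no{The problem of Kottwitz type}(\cite{Ko}, \cite{RZ}).
The set $\M^K(S)$ consists of the triples $(A,\Q\lambda,\bar\eta)$ up to prime-to-$p$ isogeny. Here $\Of$ acts through $\End(A)\otimes\Zp$ and (K) holds. The line $\Q\lambda$ is spanned by a $p$-principal polarization $\lambda$. Finally, $\bar\eta$ is a $\pi_1(S,s)$-invariant $\Gn$-orbit of isomorphisms $\eta$ with $u(\lambda,\eta)\in(\Ap)^\times$.

\section{Comparison of the moduli problems}

\no{Proof of Theorem 2.}
By Theorem 1, condition (K) may be omitted from the definition of $\M^K$. We match the remaining data in three steps.

\smallskip
\emph{Normalization.} For a point of $\M^K(S)$, the lattice $\eta^{-1}(\Oh^2)$ is stable under $\Of$ and $\pi_1(S,s)$. It therefore singles out one abelian scheme with $\Of$-operation in the prime-to-$p$ isogeny class, up to unique isomorphism. The group $(\Ap)^\times$ is the direct product of $(\Zh)^\times$ and the positive units of $\Zp$. So exactly one $p$-principal polarization on the given line has $u\in(\Zh)^\times$. Thus $\M^K(S)$ is the set of isomorphism classes of triples $(A,\lambda,\bar\eta)$, with $\lambda$ a $p$-principal polarization and $\bar\eta$ an invariant orbit such that
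\begin{equation}\tag{4.1.1}
\eta(T^p)=\Oh^2,\qquad u(\lambda,\eta)\in(\Zh)^\times.
\end{equation}

\emph{Polarizations.} Given a $p$-principal polarization $\lambda$, put $\varphi(\delta)=\delta d^{-1}\lambda$. This defines a prime-to-$p$ quasi-isogeny $A\otimes_\Of D^{-1}\to A^\vee$. It is an isomorphism if and only if it is one on the Tate modules away from $p$. This means that $u(\lambda,\eta)\in\Oh^\times$ for one, and hence every, isomorphism $\eta:T^p\to\Oh^2$. In that case $\varphi$ takes values in $\Pol(S)$, and it is a $D^{-1}$-polarization by Lemma \ref{field} c). Every $D^{-1}$-polarization arises in this way from exactly one $\lambda$, namely $\varphi(d)$.

\smallskip
\emph{Level structures.} Fix such a pair $\lambda,\varphi$. An isomorphism $\eta:T^p\to\Oh^2$ reduces to a level $n$ structure of $A_s$ if and only if $u=u(\lambda,\eta)$ is congruent modulo $n$ to some $c\in(\Zh)^\times$. Given a level $n$ structure of $A_s$, lift it to any isomorphism $\eta$ and multiply the first coordinate by $u/c$. The result is a lift satisfying (4.1.1), and the lifts satisfying (4.1.1) form one $\Gn$-orbit. This orbit is $\pi_1(S,s)$-invariant if and only if its reduction $\eta_n$ is defined over $S$. The identification $\mu_n\cong\Z/n\Z$ is then defined over $S$ as well, because the Weil pairing is equivariant.

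Hence $(A,\varphi,\eta_n)\mapsto(A,\Q\varphi(d),\bar\eta)$ is a bijection $\M^{DP}(S)\to\M^K(S)$, functorial in $S$.\qed

\section{Comparison of the local models}

This section is pure commutative algebra. Recall Fitting's lemma (\cite{Ei} Section 20.2): if $B$ is a ring and $B^m\to B^r\to L\to0$ is exact, then the ideal generated by the $r\times r$ minors of the first map depends only on the $B$-module $L$. It is the zeroth Fitting ideal of $L$.

\begin{lem}\label{fitting}
Let $R$ be a ring, $f\in R[X]$ monic of degree $g$, and $\alpha$ the class of $X$ in $B=R[X]/(f)$. Let $\F\subset B^2$ be a $B$-submodule such that $L=B^2/\F$ is free of rank $g$ over $R$. Put $\chi=\charpol(\alpha;L)$. Then the elements $\det(u,v)$ with $u,v\in\F$ generate the ideal $\chi(\alpha)B$. In particular, $\det(\F,\F)=0$ if and only if $\chi=f$.
\end{lem}

\begin{proof}
Generators of $\F$ give a presentation $B^m\to B^2\to L\to0$. So the elements $\det(u,v)$ generate the Fitting ideal of $L$. A second presentation is
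$$B\otimes_RL\xrightarrow{\ \alpha\otimes1-1\otimes\alpha\ }B\otimes_RL\longrightarrow L\longrightarrow0.$$
It is exact because $\alpha$ generates $B$ over $R$, so that the cokernel of the first map is $B\otimes_BL$. That map is an endomorphism of a free $B$-module of rank $g$, with determinant $\chi(\alpha)$. This proves the first assertion. Finally, $\chi(\alpha)=0$ means that $f$ divides $\chi$, and both are monic of degree $g$.
\end{proof}

Condition (K) concerns all elements of $\Of$, whereas Lemma \ref{fitting} concerns one generator, which need not lie in $\Of$. The next lemma connects the two. The factorization in its proof is the commutative case of the one behind Amitsur's formula \cite{Am}.

\begin{lem}\label{generator}
Suppose that $1,\alpha,\dots,\alpha^{g-1}$ is an $R$-basis of $\Of_R$. Let $L$ be an $\Of_R$-module which is free of rank $g$ over $R$. Then $L$ satisfies \textup{(K)} if and only if $\charpol(\alpha;L)=\charpol(\alpha;\Of_R)$.
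\end{lem}

\begin{proof}
If a matrix $C$ has characteristic polynomial $\chi$ and $h\in R[X]$, then the characteristic polynomial of $h(C)$ is the resultant $\operatorname{Res}_X(\chi(X),T-h(X))$. It depends only on $\chi$ and $h$. As each element of $\Of_R$ is of the form $h(\alpha)$, the equality for $\alpha$ implies (K).

Conversely, assume (K). Let $x_1,\dots,x_g$ be a $\Z$-basis of $\Of$, and consider $y=1-\sum t_ix_i$ in $\Of[[t_1,\dots,t_g]]$. Like any power series with constant term $1$, it is a convergent product of factors $1-mx$, where $x\in\Of$ and $m$ is a monomial of positive degree. (Choose the factors degree by degree.) By (K), each factor has the same determinant on $L[[t]]$ and on $\Of_R[[t]]$. Hence so does $y$. This is an identity of polynomials in the $t_i$. Write $\alpha=\sum a_ix_i$ with $a_i\in R$, and substitute $t_i=a_iT$. We obtain $\det(1-T\alpha;L)=\det(1-T\alpha;\Of_R)$, as required.
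\end{proof}

\no{Proof of Theorem \ref{key} and Theorem 3.}
The ring $W=W(\overline{\mathbb F}_p)$ is faithfully flat over $\Zp$. The algebra $\Of\otimes\overline{\mathbb F}_p$ is a product of rings $\overline{\mathbb F}_p[X]/(X^{e_i})$. It is therefore isomorphic to $\overline{\mathbb F}_p[X]/\prod_i(X-c_i)^{e_i}$ for any distinct $c_i\in\overline{\mathbb F}_p$. Lift the class of $X$ to $\alpha\in\Of_W$. By Nakayama's lemma, $1,\alpha,\dots,\alpha^{g-1}$ is a $W$-basis of $\Of_W$. Thus $\Of_W=W[X]/(f)$ with $f=\charpol(\alpha;\Of_W)$.

Both conditions in Theorem \ref{key} can be tested after faithfully flat base change and locally on $\Spec R$. So we may assume that $R$ is a $W$-algebra and that $L$ is free. The two lemmas then give
$$L\text{ satisfies (K)}\iff\charpol(\alpha;L)=f\iff\det(\F,\F)=0.$$
This proves Theorem \ref{key}.

For Theorem 3, let $\F\subset\Of_R^2$ be an $\Of_R$-submodule which is locally a direct summand over $R$, and let $L$ be the quotient. The module $\F^\perp$ is also the orthogonal complement of $\F$ for the perfect $R$-bilinear form $\tr(d\cdot\det)$. It is thus a direct summand of rank $2g-\operatorname{rk}\F$. Hence $\F=\F^\perp$ if and only if $\F$ has rank $g$ and $\det(\F,\F)=0$. On the other hand,
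$$\charpol(x;\F)\,\charpol(x;L)=\charpol(x;\Of_R)^2,$$
and monic polynomials are not zero divisors. So $\F$ satisfies (K) if and only if $L$ does, and then both have rank $g$. Theorem \ref{key} now gives $\N^{DP}(R)=\N^K(R)$.\qed

\begin{thebibliography}{99}

\bibitem{Am} S. A. Amitsur, \emph{On the characteristic polynomial of a sum of matrices}, Linear and Multilinear Algebra 8 (1980), 177--182.

\bibitem{Ar} M. Artin, \emph{Algebraization of formal moduli I}, in: Global Analysis, Univ. Tokyo Press (1969), 21--71.

\bibitem{BBM} P. Berthelot, L. Breen, W. Messing, \emph{Th\'eorie de Dieudonn\'e cristalline II}, Lecture Notes in Math. 930, Springer (1982).

\bibitem{DP} P. Deligne, G. Pappas, \emph{Singularit\'es des espaces de modules de Hilbert, en les caract\'eristiques divisant le discriminant}, Compositio Math. 90 (1994), 59--79.

\bibitem{Ei} D. Eisenbud, \emph{Commutative algebra with a view toward algebraic geometry}, Graduate Texts in Math. 150, Springer (1995).

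\bibitem{Ko} R. Kottwitz, \emph{Points on some Shimura varieties over finite fields}, J. Amer. Math. Soc. 5 (1992), 373--444.

\bibitem{La} K.-W. Lan, \emph{Arithmetic compactifications of PEL-type Shimura varieties}, London Math. Soc. Monographs 36, Princeton Univ. Press (2013).

\bibitem{Me} W. Messing, \emph{The crystals associated to Barsotti-Tate groups: with applications to abelian schemes}, Lecture Notes in Math. 264, Springer (1972).

\bibitem{Mu} D. Mumford, \emph{Abelian varieties}, Oxford Univ. Press (1970).

\bibitem{GIT} D. Mumford, J. Fogarty, F. Kirwan, \emph{Geometric invariant theory}, third edition, Springer (1994).

\bibitem{Ol} M. Olsson, \emph{Hom-stacks and restriction of scalars}, Duke Math. J. 134 (2006), 139--164.

\bibitem{PR} G. Pappas, M. Rapoport, \emph{Local models in the ramified case I. The EL-case}, J. Algebraic Geom. 12 (2003), 107--145.

\bibitem{Ra} M. Rapoport, \emph{Compactifications de l'espace de modules de Hilbert-Blumenthal}, Compositio Math. 36 (1978), 255--335.

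\bibitem{RZ} M. Rapoport, Th. Zink, \emph{Period spaces for $p$-divisible groups}, Ann. of Math. Studies 141, Princeton Univ. Press (1996).

\bibitem{Vo} I. Vollaard, \emph{On the Hilbert-Blumenthal moduli problem}, J. Inst. Math. Jussieu 4 (2005), 653--683; arXiv:math/0307325.

\bibitem{Yu} C.-F. Yu, \emph{On reduction of Hilbert-Blumenthal varieties}, Ann. Inst. Fourier 53 (2003), 2105--2154; arXiv:math/0209114.

\end{thebibliography}

\end{document}
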